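\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stat}[1]{\par\medskip{\bf #1}\ \ }
\newcommand{\pf}{\par\smallskip{\bf Proof.}\ \ }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}
\title{A counting proof for boundary reducible handle additions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Qiu and Zhang showed that a genus two boundary component of a simple
3-manifold carries at most one separating slope whose 2-handle addition is
$\partial$-reducible. We give a short, self-contained proof. One planar
surface is cut along the arcs that end on a well-chosen boundary curve of
another, and the resulting disks are counted.
\end{abstract}

\section{Introduction}

A compact orientable 3-manifold $M$ without spheres in its boundary is called
simple when it has no essential sphere, disk, annulus or torus. Fix a
component $F$ of $\partial M$. By a slope we mean an essential simple closed
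curve on $F$, taken up to isotopy. Adding a 2-handle to $M$ along a separating
slope $\gamma$ gives a manifold $M(\gamma)$, in which $F$ is replaced by two
closed surfaces. We write $\Delta(\alpha,\beta)$ for the geometric
intersection number of two slopes.

Our purpose is to give a simpler proof of the main theorem of Li, Qiu and
Zhang [LQZ].

\stat{Theorem 1.} If $M$ is simple and $F$ has genus two, then $M(\gamma)$ is
$\partial$-reducible for at most one separating slope $\gamma$ on $F$.

\medskip
The argument gives the following statement in any genus.

\stat{Theorem 2.} Let $M$ be simple, and let $\alpha$ and $\beta$ be
separating slopes on $F$ with $M(\alpha)$ and $M(\beta)$ both
$\partial$-reducible. Assume that each of the two components of
$\partial M(\beta)$ coming from $F$ is a torus or is incompressible in
$M(\beta)$. Then $\Delta(\alpha,\beta)\le 2$.

\stat{Comments on Theorem 1 and Theorem 2.}

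1. Theorem 2 contains Theorem 2 of [LQZ], which assumes incompressibility for
both slopes. With no assumption on these boundary components, Lou and Zhang
[LZ] obtained $\Delta(\alpha,\beta)\le 8$. For two separating slopes with
reducible handle additions, the bound $4$ of [ZQL] was lowered to $2$ by Qiu
and Zhang [QZ] and to $0$ by Guo [G].

2. The proof in [LQZ] begins by moving the boundaries of the
$\partial$-reducing disks off $F$. This needs the theorem of Scharlemann and
Wu [SW] comparing a reducible handle addition with a $\partial$-reducible one.
(Taylor [T] treats that comparison in genus two by sutured manifold theory.)
It goes on to use a bound on parallel edges from [ZQL], a lemma on vertices of
small valence from [CGLS], and a case analysis of labeled bigons and
triangles. None of these is used here. Instead we choose a boundary curve $b$
of one surface so that no arc of intersection starting on $b$ ends on a
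certain side of $b$ (Lemma 2.4). Counting disks by Euler characteristic then
finishes the proof. We assume only the usual bigon, innermost disk and
outermost arc arguments.

3. Several ingredients are known, and are reproved for completeness. Lemma 2.1
is standard, see [LQZ] and [LZ], and Lemma 2.2 is a case of [SW, Lemma 2.1].
Our labels extend the type B labels of [ZQL] to the outer boundary curve.
Lemma 3.3 adapts the usual way of finding a Scharlemann cycle and using it to
simplify a surface, see [CGLS], [HM] and [QZ]. Working inside an innermost
loop and directing arcs by their labels are ideas from Scharlemann's
combinatorial papers, such as [S]. The saving comes from combining Lemma 2.4
with the count in Lemma 3.2.

\section{Preliminary}

Let $\gamma$ be a separating slope on $F$. A curve in $\partial M$ disjoint
from $\gamma$ is trivial in $\partial M(\gamma)$ exactly when it is trivial in
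$\partial M$ or has slope $\gamma$. A {\it $\gamma$-disk} is a connected
planar surface, properly embedded in $M$ and disjoint from $\gamma$, with one
{\it outer} boundary component essential in $\partial M(\gamma)$ and all other
boundary components, the {\it inner} ones, of slope $\gamma$. If $M(\gamma)$
is $\partial$-reducible, a $\partial$-reducing disk that meets the 2-handle in
copies of its core gives a $\gamma$-disk. A $\gamma$-disk is {\it minimal} if
it has as few inner components as possible. It has at least one, because $M$
is $\partial$-irreducible.

\stat{Lemma 2.1.} A minimal $\gamma$-disk $S$ is incompressible and
$\partial$-incompressible.

\pf In this proof, boundary curves are called trivial or essential with
respect to $\partial M(\gamma)$. We show that a compression or
$\partial$-compression gives a connected planar surface with fewer boundary
curves than $S$, exactly one of them essential. Capping off the curves that
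bound disks in $\partial M$ then contradicts minimality.

After a compression, take the component containing the outer curve.

Now $\partial$-compress along an essential arc $e$ of $S$. The corresponding
arc in $\partial M$ lies on one side of each inner curve, so we may take
$\gamma$ disjoint from it. The old and new boundary curves involved are three
curves bounding a pair of pants, so if two are trivial, the third is too. If
$e$ joins different boundary curves, it follows that the new surface is as
required. If $e$ has both ends on one curve $u$, we get two surfaces. Neither
is a disk, so both have fewer boundary curves than $S$. If $u$ is outer, one
of the new curves is essential, and we take the surface containing it. If $u$
is inner, the new curves are both trivial or both essential. Take the surface
containing the outer curve of $S$ in the first case, and the other surface in
the second. \done

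From now on we assume the hypotheses of Theorem 2, and suppose for a
contradiction that $\Delta(\alpha,\beta)\ge4$. Let $P$ be a minimal
$\alpha$-disk, with $p$ inner components. Let $Q$ be a minimal $\beta$-disk,
with outer component $c$. Either outer component may lie on $F$.

Isotope the surfaces to minimize first $|\partial P\cap\partial Q|$ and then
$|P\cap Q|$. There are then no {\it bigons}: no disk in $\partial M$ is
bounded by an arc of $\partial P$ and an arc of $\partial Q$. Since $M$ is
irreducible and $\partial$-irreducible, Lemma 2.1 and the innermost disk and
outermost arc arguments show that no component of $P\cap Q$ cuts a disk from
$P$ or from $Q$.

The arcs of $P\cap Q$ are called {\it edges}. An edge is a {\it loop} if both
ends lie on the same component of $\partial Q\cap F$. It is {\it long} if one
end lies on $F$ and the other on $\partial M-F$; this can only happen when
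$c\not\subset F$.

Cutting $P$ or $Q$ along some edges divides it into {\it pieces}. The boundary
of a disk piece alternates between {\it sides}, which are copies of edges, and
{\it corners}, which are arcs in $\partial M$. Two edges are {\it parallel} in
$P$ (or $Q$) if they cut off a disk with one copy of each as its only sides.
Each cut raises the Euler characteristic by one, and $\chi(P)=1-p$. Hence
\begin{equation}\tag{$*$}
\text{cutting $P$ along $k$ edges gives at least $k+1-p$ disks.}
\end{equation}

\stat{Lemma 2.2.} No two long edges are parallel in both $P$ and $Q$.

\pf Suppose two long edges cut off rectangles $R\subset P$ and $R'\subset Q$.
Any further component of $R\cap R'$ is an edge joining the two corners of each
rectangle, and gives a smaller such pair. So we may assume that $R\cup R'$ is
an embedded annulus running from $F$ to $\partial M-F$. Its boundary curve on
$F$ is essential, as there are no bigons. Since $F$ is incompressible, so is
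the annulus. It joins different components of $\partial M$, so it is
essential, a contradiction. \done

\stat{Lemma 2.3.} Suppose $c\subset F$. Cut $F$ along the inner components of
$\partial Q$, and let $T$ be the part containing $c$. Then each component of
$\partial P\cap T$ crosses $c$ always in the same direction.

\pf The curve $c$ is essential in $\partial M(\beta)$ and bounds a disk in
$M(\beta)$. By the hypothesis of Theorem 2, $T$ is a once-punctured torus.
Cutting it along $c$ gives a pair of pants with boundary
$\partial T\cup c'\cup c''$, in which all arcs of $\partial P$ are essential.
Two successive crossings in opposite directions would give an arc with both
ends on $c'$, say. This arc separates $c''$ from $\partial T$, so every arc
leaving $c''$ ends on $c'$. Then $c'$ carries more endpoints than $c''$, which
is absurd. \done

\stat{Lemma 2.4.} There is an inner component $b$ of $\partial Q$, dividing
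$F$ into compact surfaces $X$ and $Y$, such that the edges with an end on $b$,
called {\it $b$-edges}, have the following properties.

(1) No $b$-edge has both ends in $X$. In particular, none is a loop.

(2) If some $b$-edge is long, then there are no loops at all, and any two long
$b$-edges are parallel in $Q$.

\pf Since $Q$ is planar, a loop cuts it into two pieces, and so do two long
edges ending on the same inner component. If there are loops, a {\it pocket}
is a piece cut off by one loop and not containing all of $c$. If there are no
loops, a {\it pocket} is a piece, other than a disk, cut off by two long edges
ending on the same inner component. In both cases the component of
$\partial Q\cap F$ met by the cut is the {\it base} of the pocket. A pocket is
never a disk, so it contains at least one whole inner component.

If there is no pocket, let $V$ be the set of all inner components of
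$\partial Q$, and let $y=c$. Otherwise choose a pocket $W$ containing as few
whole inner components as possible, let $V$ be the set of these, and let $y$
be the base of $W$. We claim that each $v\in V$ satisfies (2) in place of $b$,
and that every edge at $v$ is long or ends on a different curve of
$V\cup\{y\}$.

If there is no pocket, this is immediate. Otherwise the edges at $v$ lie in
$W$. Cut $Q$ along a loop at $v$, or along two long edges at $v$. The piece
missing $y$ lies in $W$ and does not contain all of $v$, so it is not a
pocket. If there are loops, this shows that none is at $v$; also $W$ meets
$\partial Q$ only in the curves of $V\cup\{y\}$, which lie on $F$, so no edge
at $v$ is long. If there are no loops, it shows that any two long edges at $v$
are parallel; also $c\not\subset F$, so the edges from $v$ to $c$ are long.
This proves the claim.

The curves of $V$ are parallel separating curves on $F$, disjoint from $y$.
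They cut $F$ into annuli and two end surfaces, and $y$ lies in at most one of
the latter. Let $X$ be an end surface missing $y$, and put $b=\partial X$. The
claim gives (1) and (2). \done

\section{Parity rule}

Fix $b$, $X$ and $Y$ as in Lemma 2.4, and write $|\partial P\cap b|=2N$. Then
$\partial P$ meets each of $X$ and $Y$ in $N$ arcs, and possibly a closed
curve. As $2N\ge p\,\Delta(\alpha,\beta)$, we have
$$N\ge 2p.$$

Orient $P$, give $\partial P$ the boundary orientation, and choose a normal
direction for $Q$. A point of $\partial P\cap\partial Q$ has sign $+$ if
$\partial P$ crosses $Q$ there in the normal direction, and sign $-$
otherwise. The two ends of an edge have opposite signs, because $\partial P$
crosses an arc of $P$ from left to right at one end and from right to left at
the other.

Let $b=b_1,b_2,\dots,b_n$ be the inner components of $\partial Q$ in $Y$, in
order, and let $T$ be the part of $Y$ beyond $b_n$. Since there are no bigons,
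each arc of $\partial P\cap Y$ meets $b_1,\dots,b_n$, runs through $T$, and
then meets $b_n,\dots,b_1$. Label these points $1,2,\dots,2n$ in the direction
of $\partial P$. Points with the same label are crossings of the same curve in
the same direction, so they have the same sign. The labels $n$ and $n+1$ have
opposite signs. If $c\subset Y$, then $c\subset T$, and we give each point of
$\partial P\cap c$ whichever of the labels $n$, $n+1$ matches its sign.

Every point of $\partial P\cap\partial Q$ in $Y$ now has a label. A {\it step}
is a segment of $\partial P\cap Y$ leading from one labeled point to the next.
A step from label $n$ to label $n+1$ is a {\it turn}.

\stat{Lemma 3.1.} (1) The two ends of an edge never have the same label.

(2) Each step raises the label by $0$ or $1$, and there are exactly $N$ turns.

\pf The label determines the sign, which gives (1). By Lemma 2.3, the labels
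along an arc of $\partial P\cap T$ read $n,\dots,n,n+1$ or
$n,n+1,\dots,n+1$. A closed component of $\partial P\cap Y$ misses all the
$b_j$, so its labels, if any, are equal by the same lemma. This gives (2).
\done

Now cut $P$ along all the $b$-edges. Each corner lies in $X$, in $Y$ or in
$\partial M-F$. Call a disk piece {\it good} if it has no corner in $X$.

\stat{Lemma 3.2.} There are at least $N+1-p$ good disks.

\pf By Lemma 2.4(1) there are exactly $2N$ $b$-edges, and their ends do not
subdivide the $N$ arcs of $\partial P\cap X$. By $(*)$ there are at least
$2N+1-p$ disks, and at most $N$ of them have a corner in $X$. \done

\stat{Lemma 3.3.} Let $D$ be a good disk with no corner on $\partial M-F$.
Then $\partial D$ contains at least two turns. If moreover $c\not\subset F$,
then there is a loop.

\pf Travel around $\partial D$ in the direction induced by the orientation of
$P$. Say that a side {\it descends} if it runs from a higher label to a lower
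one. Every side of $D$ has an end $x$ on $b$. If the side finishes at $x$, the
next corner leaves $b$ into $Y$, so $x$ has the lowest label, $1$. If the side
starts at $x$, the previous corner reaches $b$ from $Y$, so $x$ has the
highest label, $2n$. By Lemma 3.1(1), all sides of $D$ descend.

An edge inside $D$ cuts it into two disks, whose boundaries run along that
edge in opposite directions. So in one of them all sides again descend.
Repeating this, we reach a disk $E\subset D$, with all sides descending, whose
interior misses $Q$ and whose corners are single steps. No edge occurs twice
as a side of $E$, since only one of its directions descends.

Around $\partial E$ the label falls by at least one along each side, and rises
by at most one along each corner. It returns to its starting value, so
equality holds everywhere. Thus for some $k$ every corner runs from $k$ to
$k+1$, and every side from $k+1$ to $k$.

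Suppose $k\ne n$, so that $\partial E$ is a Scharlemann cycle. All corners of
$E$ cross the annulus $A\subset F$ between some $b_j$ and $b_{j+1}$, in the
same direction. The labels $k$ and $k+1$ occur at the ends of an edge and so
have opposite signs. Hence $A$ meets the same side of $Q$ along both its
boundary curves, and $Q\cup A$ is orientable of genus one. The curve
$\partial E$ does not separate $Q\cup A$, as it crosses the core of $A$ always
in one direction. Push $A$ into $M$ and compress along $E$. The result is a
$\beta$-disk with two fewer inner components than $Q$, a contradiction.

So $k=n$, and every corner of $E$ is a turn. There are at least two corners,
because no edge cuts a disk from $P$. If $c\not\subset F$, the labels $n$ and
$n+1$ occur only on $b_n$, so the sides of $E$ are loops. \done

It remains to show that Lemma 3.2 provides too many good disks. There are two
cases:

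(1) some $b$-edge is long;

(2) no $b$-edge is long.

\section{Some $b$-edge is long}

\stat{Proposition 4.1.} If some $b$-edge is long, there are at most $p-1$ good
disks.

\pf Let $L$ be the number of long $b$-edges. Here $c\not\subset F$, and by
Lemma 2.4(2) there are no loops. By Lemma 3.3, every good disk has a corner on
$\partial M-F$, and hence has at least two long sides. Of the two copies of a
$b$-edge, one is adjacent to a corner in $X$, so at most one is a side of a
good disk. Therefore there are at most $L/2$ good disks.

Now cut $P$ along the long $b$-edges only. The corners of a disk piece lie
alternately on $F$ and on $\partial M-F$, so it has an even number of sides.
Suppose it has just two. They are copies of different edges, since otherwise
$P$ would be an essential annulus. These edges are parallel in $P$, and also
in $Q$ by Lemma 2.4(2), contrary to Lemma 2.2. So each disk has at least four
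sides. There are $2L$ copies of edges in all, and $(*)$ gives
$4(L+1-p)\le 2L$. That is, $L/2\le p-1$. \done

\section{No $b$-edge is long}

\stat{Proposition 5.1.} If no $b$-edge is long, there are at most $N/2$ good
disks.

\pf All ends of $b$-edges lie on $F$, so no disk has a corner on
$\partial M-F$. By Lemma 3.3, each good disk contains at least two of the $N$
turns, and each turn lies in only one piece. \done

\stat{The proof of Theorem 2.} If $\Delta(\alpha,\beta)\ge4$, then $N\ge2p$,
so $N+1-p$ is greater than both $p-1$ and $N/2$. Thus Lemma 3.2 contradicts
Proposition 4.1 or Proposition 5.1. Hence $\Delta(\alpha,\beta)<4$. Since
$\beta$ separates, $\Delta(\alpha,\beta)$ is even, and so it is at most $2$.
\done

\stat{The proof of Theorem 1.} Let $\alpha$ and $\beta$ be separating slopes
with $M(\alpha)$ and $M(\beta)$ $\partial$-reducible. The curve $\beta$ cuts
$F$ into two once-punctured tori, so Theorem 2 applies and
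$\Delta(\alpha,\beta)$ is $0$ or $2$. If it were $2$, then $\alpha$ would meet
one of these punctured tori in a single essential arc. Such an arc does not
separate the punctured torus, so some closed curve would cross $\alpha$
exactly once. This is impossible, as $\alpha$ separates $F$. Hence $\alpha$
lies in one of the punctured tori. Being essential and separating, it is
parallel to the boundary, and $\alpha=\beta$. \done

\end{document}
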